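# A short proof of posterior concentration for empirical priors on piecewise polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Martin and Shen proved that an empirical Bayes posterior for a piecewise polynomial Gaussian mean concentrates at an adaptive rate, with an exponential tail bound. We give a one-page proof of their theorem at full strength, with explicit constants. Pythagoras' theorem bounds the posterior density by a deterministic multiple of a fractional likelihood ratio. The expected posterior density therefore lies below a Gaussian function centred at the truth, and we integrate that function. The same inequality gives their bounds on the posterior mean and on the number of blocks. A small modification covers the full likelihood, a case they left open.

## 1. The theorem

Fix an integer $K\ge0$, numbers $\sigma,v,\lambda>0$, and $\alpha\in(0,1)$. We observe $Y\sim N(\theta^\star,\sigma^2I_n)$. The norm $\|\cdot\|$ is Euclidean, and $\mathsf E$ denotes expectation over $Y$.

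Let $B$ range over the partitions of $\{1,\dots,n\}$ into consecutive blocks, and let $|B|$ be the number of blocks. Let $S_B\subseteq\mathbb R^n$ be the space of vectors that are polynomial of degree at most $K$ on each block. Write $P_B$ for the orthogonal projection onto $S_B$, and $d_B=\dim S_B\le (K+1)|B|$.

The empirical prior of Liu, Martin and Shen [1] draws $B$ with probability proportional to
$$
\nu_B=n^{-\lambda(|B|-1)}\binom{n-1}{|B|-1}^{-1},
$$
and then draws $\theta\sim N(P_BY,\,vP_B)$. The posterior $\Pi^n$ is obtained by multiplying this prior by the fractional likelihood $\exp\{-\alpha\|Y-\theta\|^2/(2\sigma^2)\}$ and normalizing.

Suppose that $\theta^\star\in S_{B^\star}$, and put $s=|B^\star|$. The rate $\varepsilon_n$ is defined by
$$
n\varepsilon_n^2=\begin{cases}1,&s=1,\\ s\log n,&s\ge2.\end{cases}
$$
We use two constants, neither of which depends on $n$ or $\theta^\star$:
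$$
t=\frac{\alpha(1-\alpha)}4,\qquad
A=\max\Big\{1+\frac{\alpha v}{\sigma^2},\ \frac{\alpha+\sigma^2/v}{2t}\Big\}^{(K+1)/2}. \tag{1}
$$

**Theorem 1.** *Let $n^\lambda\ge2A$. For every $B^\star$, every $\theta^\star\in S_{B^\star}$ and every $M\ge 2(1+2\lambda)\sigma^2/t$,*
$$
\mathsf E\,\Pi^n\big(n^{-1}\|\theta-\theta^\star\|^2>M\varepsilon_n^2\big)
\le 2A^2\exp\Big(-\frac{t}{2\sigma^2}\,Mn\varepsilon_n^2\Big).
$$

This contains the main theorem of [1], which is Theorem 1 there. (Numbering in [1] refers to the arXiv version.) That theorem asserts a bound $\lesssim e^{-GM_nn\varepsilon_n^2}$ for any $M_n\to\infty$ and all large $n$, uniformly over signals with $s=o(n)$. It allows a large constant in place of $M_n$ when $s\ge2$. Both assertions follow from Theorem 1 with $G=t/(2\sigma^2)$.

## 2. Previous work and what is new

**Known proofs.** The simplest previous proof that I know is the original one [1, Appendices A.1–A.2], which follows Martin, Mess and Walker [2]. It uses separate lemmas for the denominator and the numerator of the posterior. The numerator is the difficult part, because the prior and the likelihood both depend on $Y$. The argument separates them by Hölder's inequality. It then computes an $L^p$ norm of the random prior density, block by block, from the noncentral chi-square moment generating function, and integrates that norm over the polynomial coefficients.

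There are three related general approaches.

- Martin and Walker [3] make a bound on this integrated $L^p$ norm a hypothesis (their Condition GP2), which must then be verified in each application.
- Belitser and Nurushev [4, 5] prove exponential oracle bounds for related data-dependent Gaussian mixtures, allowing the full likelihood and non-Gaussian noise. They require a sufficiently large complexity penalty; see Condition (A2) of [4]. Theorem 1 concerns every $\lambda>0$.
- Lee, Chae and Martin [6], working with generalized linear models, compare the empirical prior with fixed probability densities on an event of high probability. This requires simultaneous control of the estimators in all candidate models.

**What is new.** The proof below removes the step that these approaches spend effort on: it never studies the distribution of the prior's random centre. The expected fractional likelihood ratio decays like a Gaussian in $\theta-\theta^\star$. In [1], all of this decay is used for the tail bound, so the random prior density has to make the integral over $\theta$ converge. We use half of the decay for the tail bound and half for convergence. The Gaussian factor in the prior can then be bounded by $1$.

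As a result, the proof needs no Hölder inequality, chi-square distribution, moment of the prior density, design matrix, test or exceptional event. The only fact used about the law of $Y$ is
$$
\mathsf E\,e^{\langle u,\,Y-\theta^\star\rangle}\le e^{\sigma^2\|u\|^2/2}\qquad(u\in\mathbb R^n). \tag{2}
$$
Theorem 1 therefore holds for any noise satisfying (2), independent or not. Section 4 reads off Theorems 2 and 3 of [1] from the same calculation. Section 5 extends the results to all $0<\alpha<1+\lambda$, answering the question about $\alpha=1$ in [1, Section 2.3].

**Ideas used from elsewhere.** Taking the expectation of a fractional likelihood ratio is a standard device [7, 8, 9]. Keeping only the true model in the normalizing constant is as in [1, 2]. Syring and Martin [10] bound a fixed prior density by a constant to avoid a logarithmic loss. The device in Section 5 of raising a posterior model probability to a power less than one is used by Belitser and Nurushev [4, 5].

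## 3. Proof of Theorem 1

Dividing $Y,\theta,\theta^\star$ by $\sigma$ and $v,M$ by $\sigma^2$, we may assume that $\sigma=1$. Put $h=\alpha+1/v$.

**The posterior.** For $\theta\in S_B$, Pythagoras' theorem gives
$$
\|Y-\theta\|^2=\|Y-P_BY\|^2+\|\theta-P_BY\|^2. \tag{3}
$$
With respect to Lebesgue measure on $S_B$, the conditional prior has density $(2\pi v)^{-d_B/2}e^{-\|\theta-P_BY\|^2/(2v)}$. Multiply this by $\nu_Be^{-\alpha\|Y-\theta\|^2/2}$ and use (3). The joint posterior density of $(B,\theta)$ is
$$
p(B,\theta)=q(B)\Big(\frac h{2\pi}\Big)^{d_B/2}e^{-h\|\theta-P_BY\|^2/2},
\qquad
q(B)=\frac{w_B\,e^{-\alpha\|Y-P_BY\|^2/2}}{\sum_{B'}w_{B'}\,e^{-\alpha\|Y-P_{B'}Y\|^2/2}}, \tag{4}
$$
where $w_B=\nu_B(1+\alpha v)^{-d_B/2}$. There are $\binom{n-1}{b-1}\le n^{b-1}$ partitions with $b$ blocks, so
$$
\sum_{|B|=b}w_B\le n^{-\lambda(b-1)},\qquad \frac1{w_{B^\star}}\le A^s\,n^{(1+\lambda)(s-1)}. \tag{5}
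$$

**Step 1: bound the density.** Keep only the term $B'=B^\star$ in the denominator of $q(B)$. Since $\theta^\star\in S_{B^\star}$, we have $\|Y-P_{B^\star}Y\|\le\|Y-\theta^\star\|$. Hence
$$
q(B)\le\frac{w_B}{w_{B^\star}}\,e^{\alpha(\|Y-\theta^\star\|^2-\|Y-P_BY\|^2)/2}. \tag{6}
$$
Insert (6) into (4), use $h\ge\alpha$ in the exponential, and apply (3):
$$
p(B,\theta)\le\frac{w_B}{w_{B^\star}}\Big(\frac h{2\pi}\Big)^{d_B/2}e^{\alpha(\|Y-\theta^\star\|^2-\|Y-\theta\|^2)/2}.
$$
The last exponent equals $\alpha\langle\theta-\theta^\star,Y-\theta^\star\rangle-\alpha\|\theta-\theta^\star\|^2/2$. Since $(\alpha-\alpha^2)/2=2t$, inequality (2) gives, for each fixed $B$ and $\theta\in S_B$,
$$
\mathsf E\,p(B,\theta)\le\frac{w_B}{w_{B^\star}}\Big(\frac h{2\pi}\Big)^{d_B/2}e^{-2t\|\theta-\theta^\star\|^2}. \tag{7}
$$

**Step 2: integrate.** On $S_B$ we have $\|\theta-\theta^\star\|\ge\|\theta-P_B\theta^\star\|$, so
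$$
\int_{S_B}e^{-t\|\theta-\theta^\star\|^2}\,d\theta\le(\pi/t)^{d_B/2}.
$$
Let $\mathbb E$ denote expectation over both $Y$ and a posterior draw $(B,\theta)$. Tonelli's theorem, (7) and (5) give
$$
\mathbb E\big[e^{t\|\theta-\theta^\star\|^2}\,\mathbf 1\{|B|=b\}\big]
\le\sum_{|B|=b}\frac{w_B}{w_{B^\star}}\Big(\frac h{2t}\Big)^{d_B/2}
\le A^{s+b}\,n^{(1+\lambda)(s-1)-\lambda(b-1)}. \tag{8}
$$

**Step 3: sum.** The right side of (8) is geometric in $b$, with ratio $An^{-\lambda}\le\frac12$. Summing over $b\ge1$ and using $A\le n^\lambda$, we get
$$
\mathbb E\,e^{t\|\theta-\theta^\star\|^2}
\le2A^2\,(An^{1+\lambda})^{s-1}
\le2A^2\,e^{(1+2\lambda)n\varepsilon_n^2}. \tag{9}
$$
The last step uses $(s-1)\log n\le n\varepsilon_n^2$, which holds for every $s\ge1$. By Markov's inequality,
$$
\mathsf E\,\Pi^n\big(\|\theta-\theta^\star\|^2>Mn\varepsilon_n^2\big)
\le2A^2e^{(1+2\lambda-tM)n\varepsilon_n^2}
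\le2A^2e^{-tMn\varepsilon_n^2/2}
$$
whenever $M\ge2(1+2\lambda)/t$. ∎

**Remark on short blocks.** If a block has at most $K$ points, the coefficient covariance in [1] is undefined, although the induced prior $N(P_BY,vP_B)$ still makes sense. The result does not depend on how this is resolved, because Steps 1–3 apply to any deterministic nonnegative weights satisfying (5). For example, one may replace $d_B$ by $(K+1)|B|$ in the definition of $w_B$, as the formula for the marginal posterior in [1] does. One may also exclude partitions with short blocks, provided that $B^\star$ is retained.

## 4. The posterior mean and the number of blocks

Theorems 2 and 3 of [1] are proved there by repeating the numerator argument. Here they follow directly from (9) and (8).

**Corollary 2.** *Let $n^\lambda\ge2A$ and $\theta^\star\in S_{B^\star}$.*

*(a) The posterior mean $\hat\theta$ satisfies*
$$
\mathsf E\,n^{-1}\|\hat\theta-\theta^\star\|^2\le\frac{\sigma^2}{t}\big(1+2\lambda+\log(2A^2)\big)\,\varepsilon_n^2 .
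$$

*(b) Let $C>1+1/\lambda$ and $\delta=C\lambda-1-\lambda>0$. If also $n^{\delta/2}\ge A^{1+C}$, then*
$$
\mathsf E\,\Pi^n(|B|>Cs)\le n^{-\delta s/2}.
$$

*Proof.* Again take $\sigma=1$.

(a) Two applications of Jensen's inequality give
$$
t\,\mathsf E\|\hat\theta-\theta^\star\|^2\le t\,\mathbb E\|\theta-\theta^\star\|^2\le\log\mathbb E\,e^{t\|\theta-\theta^\star\|^2}.
$$
Now use (9) and $n\varepsilon_n^2\ge1$.

(b) The left side of (8) is at least $\mathsf E\,\Pi^n(|B|=b)$. The right side equals $n^{-1}(An^{1+\lambda})^s(An^{-\lambda})^b$. Its sum over $b>Cs$ is at most
$$
\frac2n\,(An^{1+\lambda})^s(An^{-\lambda})^{Cs}=\frac2n\,\big(A^{1+C}n^{-\delta}\big)^s\le n^{-\delta s/2},
$$
where $n\ge2$ because $n^\lambda\ge2A$. ∎

## 5. The full likelihood

The analyses in [1, 2] require $\alpha<1$, and [1] states that it is unclear whether $\alpha=1$ is a valid choice. It is valid for every $\lambda>0$.

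**Theorem 3.** *Let $0<\alpha<1+\lambda$. Choose $\beta\in\big(\frac1{1+\lambda},1\big]$ such that $a=\alpha\beta<1$, and put $\mu=\beta(1+\lambda)-1>0$. Set $t=a(1-a)/4$, and define $A$ by (1) with this value of $t$. Then Theorem 1 and Corollary 2 hold for the posterior with parameters $(\alpha,\lambda)$, with $\mu$ replacing $\lambda$ in their hypotheses and bounds.*

*Proof.* Formulas (3)–(6) hold for every $\alpha>0$. Since $q(B)\le1$, we have $q(B)\le q(B)^\beta$. Thus (6) implies
$$
q(B)\le\frac{w_B^\beta}{w_{B^\star}^\beta}\,e^{a(\|Y-\theta^\star\|^2-\|Y-P_BY\|^2)/2}.
$$
This is (6) with $(\alpha,w_B)$ replaced by $(a,w_B^\beta)$.

There are at most $n^{b-1}$ partitions with $b$ blocks, and $x\mapsto x^\beta$ is concave. Hence (5) implies
$$
\sum_{|B|=b}w_B^\beta\le n^{(1-\beta)(b-1)}\Big(\sum_{|B|=b}w_B\Big)^{\beta}\le n^{-\mu(b-1)},
\qquad
\frac1{w_{B^\star}^{\beta}}\le A^s\,n^{(1+\mu)(s-1)}.
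$$
This is (5) with $(\lambda,w_B)$ replaced by $(\mu,w_B^\beta)$.

Since $h\ge a$, everything after (6) in the proofs of Theorem 1 and Corollary 2 applies with these replacements and with $h$ unchanged. ∎

For $\alpha=1$, the choice $\beta=(2+\lambda)/(2+2\lambda)$ gives
$$
\mu=\frac\lambda2,\qquad t=\frac{\lambda(2+\lambda)}{16(1+\lambda)^2}.
$$
Taking $\beta$ close to $1$ instead makes $\mu$ close to $\lambda$, so the bound on the number of blocks holds for every $C>1+1/\lambda$. Thus Theorems 1–3 of [1] all remain true at $\alpha=1$.

**Scope.** We do not treat the structure-learning results, Theorems 4 and 5 of [1]. Theorem 5, as stated in the arXiv version, needs a stronger hypothesis. To see this, take $K=0$ and $n=3m$, and consider the signals
$$
n^{-1/4}\mathbf 1_{(m,\,2m]}\qquad\text{and}\qquad n^{-1/4}\mathbf 1_{(m,\,2m+1]}.
$$
For both, the spacing between jumps times the squared jump size is at least $\sqrt n/3$, so both satisfy the condition of that theorem for large $n$. Their partitions differ. Their Euclidean distance is $n^{-1/4}$, so the total variation distance between the two laws of $Y$ tends to zero. No procedure can therefore recover both partitions with probability tending to one. This does not affect the concentration results above.
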